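\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\card}{card}
\newcommand{\fol}{\mathscr{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title[Finiteness of hyperbolic entropy: a short proof]{A short proof of the finiteness of hyperbolic entropy for holomorphic foliations on surfaces}
\author{Claude}
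\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bacher proved that a Brody-hyperbolic foliation on a compact complex surface has finite hyperbolic entropy when its singularities are non-degenerate. We give a short self-contained proof, which uses no normal form. It consists in following each hyperbolic disk of a leaf from the point where the derivative of the holonomy is largest.
\end{abstract}

\maketitle

\section{Introduction}

When the leaves of a foliation are hyperbolic Riemann surfaces, their Poincar\'e distance can serve as a time, and one may ask the usual questions of ergodic theory. The main examples come from polynomial vector fields. A generic foliation of degree at least~$2$ on a projective space has only non-degenerate singularities~\cite{LNS}, and it is then Brody-hyperbolic by work of Glutsyuk~\cite{Glu} and Lins~Neto~\cite{LN}. An account of the theory can be found in the survey~\cite{Ngu}.

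In this setting, Dinh, Nguy\^en and Sibony defined a hyperbolic entropy. It is the exponential growth rate of the number of uniformizations of leaves that can be told apart on a disk of hyperbolic radius~$R$ (see Subsection~\ref{subsecentropy}). They proved that it is finite for transversally smooth compact laminations~\cite{DNSI}, and for Brody-hyperbolic foliations with linearizable singularities on compact surfaces~\cite{DNSII}. Bacher then removed the linearizability assumption. The purpose of this article is to give a new proof of his theorem.

\begin{thm}[Bacher~{\cite[Theorem~1.2]{Bac}}]\label{mainthm}
Let $M$ be a compact complex surface and $\fol$ a singular holomorphic foliation on~$M$. If $\fol$ is Brody-hyperbolic and has only non-degenerate singularities, then $h(\fol)<\infty$.
\end{thm}

The difficulty is that, in hyperbolic time~$R$, a leaf may come doubly exponentially close to a singularity, and the holonomy may expand by a doubly exponential factor. An exponentially fine net of starting points is therefore not enough. In~\cite{DNSII,Bac}, cells adapted to the local models are built near the singularities. They are transported along a mesh of transversals and refined inductively, and a Beltrami equation is solved to show that the final cells lie in Bowen balls. In~\cite{Bac}, the local estimates are carried out for each of three normal forms.

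Our method is to move the starting point. Given a large hyperbolic disk in a leaf, we choose the point $x_*$ of this disk where the derivative of the holonomy is maximal. Seen from~$x_*$, the holonomy does not expand anywhere on the disk. Hence every leaf that passes exponentially close to~$x_*$ follows the whole disk. Here, distances are divided by the distance to the singular set. For this metric the flow boxes have a uniform size, and the region where $x_*$ can lie has only exponential volume. So exponentially many leaves follow all the disks. The Cauchy integral and the Schwarz lemma then show that each disk is, up to a small error, a hyperbolic disk in one of these leaves, and it only remains to count the centers. The singularities enter only through the estimate $|X(z)|\asymp|z|$ for a local generator~$X$.

Several ingredients are not new. Comparing two uniformizations by means of an almost holomorphic map and the Schwarz lemma is an idea of~\cite{DNSI,DNSII}. Lemma~\ref{lemeta} is a known estimate~\cite{LNCM,DNSII,Bac1}, which we reprove. Rescaled flow boxes appear in~\cite{DNSII,Bac} and, for real flows, go back to Liao (see~\cite{GY}). The distortion estimate of Section~\ref{secholo} is of the classical type of Schwartz and Sacksteder~\cite{Sch,Sac}, and restarting at a maximum of a derivative recalls Brody's lemma~\cite{Bro}. Our contribution is to use this choice of base point in place of the cells and their refinement. Only textbook results are used without proof.

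Section~\ref{secprel} contains the definitions and the local estimates. In Section~\ref{secreduc}, we reduce Theorem~\ref{mainthm} to a shadowing statement. In Section~\ref{secholo}, we choose $x_*$ and follow the nearby leaves. Section~\ref{secproof} makes the resulting map holomorphic and finishes the proof.

\subsection*{Notations}
We write $\D$ for the unit disk and $D(\alpha,r)$ for the Euclidean disk of center $\alpha$ and radius~$r$. The Poincar\'e metric of $\D$ is $2|d\zeta|/(1-|\zeta|^2)$. On $\D$ and on the leaves, its norm and distance are $\norm{\cdot}_P$ and~$d_P$. The disk of center $0$ and hyperbolic radius $R$ is $\D_R=\tanh(R/2)\D$. We often use that
\[e^{-d_P(0,\zeta)}\leq 1-|\zeta|\leq 2e^{-d_P(0,\zeta)},\qquad\zeta\in\D.\]
For a holomorphic map $f$ from an open subset of $\D$ to~$\D$, the norm of its differential for the Poincar\'e metric is $\norm{df}_P=|f'|(1-|\zeta|^2)/(1-|f|^2)$.

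A \emph{constant} is a positive number that depends only on the foliation and on a fixed Hermitian metric on~$M$. The same goes for the thresholds in ``$R$ large'' and ``$S$ large''. We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$ for a constant~$C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Preliminaries}\label{secprel}

\subsection{Leafwise Poincar\'e metric}

Let $E$ be the singular set of $\fol$ and $M^*=M\setminus E$. Fix a Hermitian metric $g_M$ on~$M$, with distance~$d$. If the leaf $L_x$ through $x\in M^*$ is hyperbolic, fix a universal covering $\phi_x\colon\D\to L_x$ with $\phi_x(0)=x$, and put $\eta(x)=\norm{\phi_x'(0)}_{g_M}$. Thus $2\norm{v}_{g_M}=\eta(x)\norm{v}_P$ for $v\in T_xL_x$.

\begin{defn}
The foliation is \emph{Brody-hyperbolic} if its leaves are hyperbolic and $\eta$ is bounded. A point $a\in E$ is \emph{non-degenerate} if $\fol$ is generated near $a$ by a holomorphic vector field $X$ that vanishes at $a$ and has an invertible linear part there.
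\end{defn}

We assume the hypotheses of Theorem~\ref{mainthm} throughout. The first one gives
\begin{equation}\label{eqBrody}
d(\phi_x(\zeta),\phi_x(\zeta'))\lesssim d_P(\zeta,\zeta'),\qquad x\in M^*,\quad\zeta,\zeta'\in\D.
\end{equation}
By the second one, $E$ is finite and each $a\in E$ is the origin of coordinates $z$ in which
\begin{equation}\label{eqX}
|X(z)|\asymp|z|,\qquad|z|\leq1/2.
\end{equation}
On $M^*$, define
\[\rho=\min(1,d(\cdot,E)),\qquad\ell=1-\log\rho,\qquad\hg=\rho^{-2}g_M,\]
with $\rho=1$ if $E$ is empty. Let $\hd$ be the distance of $\hg$ on $M^*$. Then $d\leq\hd$, and the function $\ell\geq1$ is $1$-Lipschitz for~$\hd$, because $\rho$ is $1$-Lipschitz for~$d$.

The next estimate is due to Lins~Neto and Canille~Martins~\cite{LNCM} in the local setting. For the global one, see~\cite[Proposition~3.3]{DNSII} and~\cite[Proposition~4.2]{Bac1}.

\begin{lem}\label{lemeta}
For $x\in M^*$ and $v\in T_xL_x$, we have $\norm{v}_{\hg}\asymp\ell(x)\norm{v}_P$.
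\end{lem}

\begin{proof}
We must show that $\eta\asymp\rho\ell$. By the Schwarz lemma, $\eta(x)\geq\norm{\gamma'(0)}_{g_M}$ for every holomorphic $\gamma\colon\D\to L_x$ with $\gamma(0)=x$. Outside a fixed neighbourhood of~$E$, the plaques of finitely many flow boxes thus give $\eta\gtrsim1$, while $\eta\lesssim1$ by hypothesis. So let $x$ be close to $a\in E$, and identify it with its coordinates. By~\eqref{eqX} and Gr\"onwall's lemma, the integral curve of $X$ through $x$ is defined on a disk of complex times of radius $\gtrsim\log(1/|x|)$. Hence $\eta(x)\gtrsim|x|\log(1/|x|)$.

By~\eqref{eqBrody}, $f=z\circ\phi_x$ maps a fixed disk centered at $0$ into $\{0<|z|<1/2\}$. There, $f'=\mu X(f)$ with $\mu$ holomorphic and zero-free, and $|f'|\asymp|\mu||f|$. The function $u=-\log|f|^2\geq1$ is superharmonic, and differentiating it gives $|u_\zeta|^2-u_{\zeta\bar\zeta}=|f'|^2/|f|^2$. Therefore $\lambda=|\mu|/u$ satisfies
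\[(\log\lambda)_{\zeta\bar\zeta}=\frac{|u_\zeta|^2}{u^2}-\frac{u_{\zeta\bar\zeta}}{u}\geq\frac{|u_\zeta|^2-u_{\zeta\bar\zeta}}{u^2}\gtrsim\lambda^2.\]
So the curvature of $\lambda|d\zeta|$ is at most $-c$, for a constant~$c$. By the Ahlfors--Schwarz lemma~\cite{Ahl}, such a metric is at most $c^{-1/2}$ times the Poincar\'e metric of the disk. Thus $\lambda(0)\lesssim1$, that is, $\eta(x)\lesssim|x|\log(1/|x|)$.
\end{proof}

In particular, $\log\ell$ is Lipschitz along the leaves for~$d_P$: there is a constant $C_0$ with
\begin{equation}\label{eqell}
\ell(\phi_x(\zeta))\leq e^{C_0d_P(\zeta,\zeta')}\,\ell(\phi_x(\zeta')),\qquad x\in M^*,\quad\zeta,\zeta'\in\D.
\end{equation}

\subsection{Hyperbolic entropy}\label{subsecentropy}

For $a\in E$, let $\phi_a$ be the constant map equal to~$a$. Following~\cite{DNSI}, the \emph{Bowen distance} at time $R$ is
\[d_R(x,y)=\inf_{\theta\in\mathbb{R}}\ \sup_{\zeta\in\Db_R}d\bigl(\phi_x(\zeta),\phi_y(e^{i\theta}\zeta)\bigr),\qquad x,y\in M.\]
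If $N(R,\eps)$ is the least number of open $d_R$-balls of radius $\eps$ that cover~$M$, the \emph{hyperbolic entropy} is
\[h(\fol)=\sup_{\eps>0}\ \limsup_{R\to+\infty}\frac1R\log N(R,\eps).\]

\subsection{Uniform flow boxes}

For the metric~$\hg$, the foliation looks the same at all points.

\begin{lem}\label{lembox}
Each $p\in M^*$ is the center of a holomorphic chart $(t_p,w_p)\colon U_p\to\D^2$ of $M^*$, whose plaques are the level sets of~$w_p$, with the following properties, uniformly in~$p$. The chart is bi-Lipschitz for $\hd$ and the Euclidean distance, and $U_p$ contains a $\hd$-ball of center $p$ and radius $\gtrsim1$.
\end{lem}

\begin{proof}
It is enough to find a holomorphic embedding $\chi\colon2\D^2\to M^*$ with $\chi(0)=p$, which sends horizontal disks into leaves and for which $\chi^*\hg$ is uniformly equivalent to the Euclidean metric. Indeed, a path from $\chi(\D^2)$ that leaves $\chi(2\D^2)$ then has $\hg$-length $\gtrsim1$, as does a path from $p$ that leaves $\chi(\D^2)$. So we can take $U_p=\chi(\D^2)$ and the chart~$\chi^{-1}$.

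Outside a fixed neighbourhood of~$E$, such a $\chi$ exists by compactness. For $p$ close to $a\in E$, use the coordinates $y$ given by $z=p+|p|y$, $|y|<1/2$. In these, $\hg\asymp|dy|^2$, and $X$ becomes a vector field $Y$ with $|Y|\asymp1$, by~\eqref{eqX}. Let $V$ be a unit vector orthogonal to~$Y(0)$. The map that sends $(t,w)$ to the image of $wV$ by the time-$t$ flow of $Y$ is defined and bounded on a fixed bidisk. Its differential at $0$ has a uniformly bounded inverse. By the Cauchy estimates, it is uniformly bi-Lipschitz on a smaller fixed bidisk, which we rescale to~$2\D^2$.
\end{proof}

We fix these charts, and call $U_p$ \emph{the box at~$p$}. For $q\in M^*$, let $\hd_q$ be the distance on $\D$ defined by~$\phi_q^*\hg$. By Lemma~\ref{lemeta}, $d_P\lesssim\hd_q$. For $\xi\in\D$, let $\sigma_\xi\colon\D\to\D$ be the lifting \emph{via} $\phi_q$ of the central plaque $t\mapsto(t,0)$ of the box at $\phi_q(\xi)$, such that $\sigma_\xi(0)=\xi$.

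\begin{lem}\label{lemlift}
There is a constant $\kappa$ such that, if $\hd_q(\xi,\xi')\leq\kappa$, then $\phi_q(\xi')$ has coordinates $(t,0)$ in the box at $\phi_q(\xi)$, with
\[\xi'=\sigma_\xi(t)\qquad\text{and}\qquad\hd_q(\xi,\xi')\lesssim\hd(\phi_q(\xi),\phi_q(\xi')).\]
\end{lem}

\begin{proof}
Join $\xi$ to $\xi'$ by a path of length less than~$2\kappa$. If $\kappa$ is small, its image by $\phi_q$ cannot leave the box, so it stays in the central plaque. By uniqueness of liftings, $\xi'=\sigma_\xi(t)$. Hence $\hd_q(\xi,\xi')\lesssim|t|\lesssim\hd(\phi_q(\xi),\phi_q(\xi'))$.
\end{proof}

\section{Reduction to a shadowing statement}\label{secreduc}

The following statement is proved in Sections~\ref{secholo} and~\ref{secproof}.

\begin{prop}\label{propshadow}
There are constants $K\geq1$ and $c<1$ such that the following holds for $S$ large. Let $x\in M^*$ satisfy $\ell(x)\leq e^S$. Then there is $x_*\in M^*$, with $\ell(x_*)\leq e^{KS}$, such that for every $q\in M^*$ with $\hd(x_*,q)\leq e^{-6KS}$, some holomorphic map $F\colon\D_S\to\D_{KS}$ satisfies
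\[d(\phi_x,\phi_q\circ F)\leq e^{-S}\qquad\text{and}\qquad\norm{dF}_P\geq c\qquad\text{on }\D_S.\]
\end{prop}

On a smaller disk, such a map $F$ is almost an automorphism.

\begin{lem}\label{lemrigid}
Let $R$ be large, $0<c<1$ and $S\geq3R/c$. Let $F\colon\D_S\to\D$ be holomorphic with $\norm{dF}_P\geq c$, and let $\xi\in\D$ satisfy $d_P(\xi,F(0))\leq e^{-2R}$. Then there is an automorphism $\tau$ of $\D$ with $\tau(0)=\xi$ and $d_P(F,\tau)=O(e^{-R})$ on~$\Db_R$.
\end{lem}

\begin{proof}
Composing with an automorphism, we may assume that $F(0)=0$ and $F'(0)>0$. The map $F$ is a local biholomorphism. Lifting by $F$ a path of Poincar\'e length less than $3R$ from the origin gives a path of length less than~$S$, which cannot leave~$\D_S$. So the germ of $F^{-1}$ at $0$ continues along all the radii of $\D_{3R}$, and defines a holomorphic map $\D_{3R}\to\D_S$. With $r=\tanh(S/2)$, the Schwarz lemma for this map gives
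\[rF'(0)\geq\tanh(3R/2)\geq1-2e^{-3R}.\]
By the Schwarz lemma for~$F$, the function $\psi(\zeta)=1-rF(\zeta)/\zeta$ has non-negative real part on $r\D$. Since $\psi(0)$ is real, Carath\'eodory's inequality gives
\[|\psi(\zeta)|\leq\psi(0)\,\frac{r+|\zeta|}{r-|\zeta|}=O(e^{-2R}),\qquad\zeta\in\Db_R.\]
As $1-r=O(e^{-3R})$, we get $F(\zeta)=\zeta+O(e^{-2R})$ on~$\Db_R$. The same estimate holds for $\tau(\zeta)=(\zeta+\xi)/(1+\bar\xi\zeta)$. We conclude because $1-|\zeta|\geq e^{-R}$ on~$\Db_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}, assuming Proposition~\ref{propshadow}]
Let $R$ be large and $S=AR$, where $A=\max(3/c,C_0+1)$. Choose a maximal $e^{-6KS}$-separated subset $Q$ of $\{\ell\leq e^{KS}\}$ for~$\hd$, and a maximal $e^{-2R}$-separated subset $\Xi$ of $\D_{KS}$ for~$d_P$. As $M$ has real dimension~$4$, the $\hg$-volume of $\{\rho\geq r\}$ is $O(1+\log(1/r))$. So that of $\{\ell\leq e^{KS}+1\}$ is $O(e^{KS})$. By Lemma~\ref{lembox}, a $\hd$-ball of small radius $\eps$ has volume $\gtrsim\eps^4$. Comparing volumes, and hyperbolic areas for~$\Xi$, we obtain
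\[\card Q\lesssim e^{25KS},\qquad\card\Xi\lesssim e^{KS+4R}.\]
We claim that each $x\in M^*$ is at $d_R$-distance $O(e^{-R})$ from the set
\[E\cup\{\phi_q(\xi)\,;\,q\in Q,\ \xi\in\Xi\}.\]
This gives $h(\fol)\leq26KA+4$.

If $\rho<e^{-R}$ on the connected set $\phi_x(\Db_R)$, then $d_R(x,a)\leq e^{-R}$ for some $a\in E$. Otherwise, $\ell\leq1+R\leq e^R$ at a point of this set, and $\ell(x)\leq e^S$ by~\eqref{eqell}. Let $x_*$ be given by Proposition~\ref{propshadow}. Take $q\in Q$ with $\hd(x_*,q)\leq e^{-6KS}$, the corresponding map~$F$, and $\xi\in\Xi$ with $d_P(\xi,F(0))\leq e^{-2R}$. By~\eqref{eqBrody}, the automorphism $\tau$ of Lemma~\ref{lemrigid} satisfies $d(\phi_x,\phi_q\circ\tau)=O(e^{-R})$ on~$\Db_R$. But $\phi_q\circ\tau$ is a universal covering centered at $y=\phi_q(\xi)$, so it equals $\phi_y$ up to a rotation. Hence $d_R(x,y)=O(e^{-R})$.
\end{proof}

\section{Holonomy from a point of maximal expansion}\label{secholo}

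\subsection{Choice of the base point}

Let $S$ and $x$ be as in Proposition~\ref{propshadow}. Put
\[\phi=\phi_x,\qquad\Omega=\Db_{S+1},\qquad\Lambda=e^{KS},\qquad s=\Lambda^{-2},\qquad\delta=\Lambda^{-6}.\]
The number $K\geq C_0+3$ is fixed in Section~\ref{secproof}, and no constant below depends on it. On $\D_{S+2}$, we have $\ell\circ\phi\lesssim e^{(C_0+1)S}$ by~\eqref{eqell}, hence $\norm{\phi'}_{\hg}\lesssim e^{(C_0+2)S}$ by Lemma~\ref{lemeta}. So, for $S$ large,
\begin{equation}\label{eqLip}
\ell(\phi(\zeta))\leq\Lambda,\qquad\hd(\phi(\zeta),\phi(\zeta'))\leq\Lambda|\zeta-\zeta'|,\qquad\zeta,\zeta'\in\D_{S+2}.
\end{equation}
Note also that $D(\alpha,s)$ lies in $\D_{S+2}$ if $\alpha\in\Omega$, and in $\D_{S+1}$ if $\alpha\in\D_S$.

The normal line bundle $TM^*/T\fol$ is trivialized on each box $U_p$ by~$dw_p$, and the transition functions are locally constant along the leaves. Its pull-back by $\phi$ is therefore flat. As $\D$ is simply connected, this pull-back has a nowhere vanishing section $\nu$ such that $dw_p(\nu)$ is locally constant on $\phi^{-1}(U_p)$, for every~$p$. Let $J(\zeta)$ be the norm of $\nu(\zeta)$ for the quotient metric induced by~$\hg$. Up to a constant factor, this is the norm of the derivative of the holonomy from $x$ to~$\phi(\zeta)$. The function $J$ is continuous, and by Lemma~\ref{lembox},
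\begin{equation}\label{eqJ}
|dw_p(\nu(\zeta))|\asymp J(\zeta),\qquad\zeta\in\phi^{-1}(U_p).
\end{equation}
\emph{We choose $\zeta_*\in\Omega$ where $J$ reaches its maximum on~$\Omega$, and we put $x_*=\phi(\zeta_*)$.} By~\eqref{eqLip}, $\ell(x_*)\leq e^{KS}$. From now on, $q$ is any point of $M^*$ with $\hd(x_*,q)\leq\delta$.

\subsection{Following the leaf through $q$}

We first build a rough version of~$F$, which need not be continuous.

\begin{lem}\label{lemPsi}
There is a map $\Psi\colon\Omega\to\D$ such that, for $\zeta,\zeta'\in\Omega$,
\begin{enumerate}[label=\textup{(\alph*)},ref=\alph*]
\item\label{Pa} $\hd(\phi_q(\Psi(\zeta)),\phi(\zeta))=O(\delta)$;
\item\label{Pb} $\hd_q(\Psi(\zeta),\Psi(\zeta'))\leq\kappa$ if $|\zeta-\zeta'|\leq s$;
\item\label{Pc} $\hd_q(0,\Psi(\zeta_*))\leq\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n=\lceil2/s\rceil$ and fix $\zeta\in\Omega$. For $0\leq k\leq n$, put $\zeta_k=\zeta_*+\frac kn(\zeta-\zeta_*)$ and $p_k=\phi(\zeta_k)$. Denote by $U_k$ the box at~$p_k$, by $(t_k,w_k)$ its coordinates, and put $a_k=|dw_k(\nu(\zeta_k))|$. By~\eqref{eqJ} and the choice of~$\zeta_*$,
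\begin{equation}\label{eqmax}
a_k\lesssim a_0,\qquad0\leq k\leq n.
\end{equation}

By~\eqref{eqLip}, the path $\phi([\zeta_k,\zeta_{k+1}])$ has $\hd$-diameter at most $1/\Lambda$, so it lies in the central plaques of $U_k$ and~$U_{k+1}$. For some constant~$r_0$, the bidisk $\{|t_k|,|w_k|<r_0\}$ is contained in~$U_{k+1}$. On this bidisk, $w_{k+1}=H_k(w_k)$, where $H_k\colon r_0\D\to\D$ is holomorphic and $H_k(0)=0$. By definition of~$\nu$, we have $|H_k'(0)|=a_{k+1}/a_k$. This number is $\asymp1$, because both charts are uniformly bi-Lipschitz. The Cauchy estimates then give a constant $C$ with
\begin{equation}\label{eqdist}
|H_k(w)|\leq\frac{a_{k+1}}{a_k}\,|w|\,(1+C|w|),\qquad|w|<r_0.
\end{equation}
Put $b_0=w_0(q)$ and $b_{k+1}=H_k(b_k)$. By~\eqref{eqmax}, there is a constant $C'$ such that $a_k|b_0|/a_0\leq C'\delta$ for all~$k$. If $|b_j|\leq2C'\delta$ for all $j<k$, then $b_k$ is defined, and~\eqref{eqdist} gives
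\[|b_k|\leq\frac{a_k}{a_0}\,|b_0|\,(1+2CC'\delta)^n\leq2C'\delta,\]
since $n\delta=O(\Lambda^{-4})$. By induction, all the $b_k$ are defined and are $O(\delta)$.

Let $q_0=q$, and for $k\geq1$, let $q_k\in U_k$ be the point of coordinates $(0,b_k)$. Then $\hd(q_k,p_k)=O(\delta)$ for all~$k$. The points $q_k$ and $q_{k+1}$ both lie in the plaque $\{w_{k+1}=b_{k+1}\}$ of~$U_{k+1}$, where they are joined by a segment of $\hg$-length $O(1/\Lambda)$. Lifting these segments one after the other \emph{via} $\phi_q$, we get points $\xi_0=0,\xi_1,\dots,\xi_n$ of $\D$ with
\[\phi_q(\xi_k)=q_k,\qquad\hd_q(\xi_k,\xi_{k+1})=O(1/\Lambda).\]
Define $\Psi(\zeta)=\xi_n$. Property~\eqref{Pa} follows, as $p_n=\phi(\zeta)$. If $\zeta=\zeta_*$, all the boxes coincide and all the segments after the first are constant, which gives~\eqref{Pc}.

For~\eqref{Pb}, denote with primes the objects attached to~$\zeta'$. We have $|\zeta_k-\zeta'_k|\leq s$, so $\hd(q_k,q'_k)=O(1/\Lambda)$ by~\eqref{eqLip}. Suppose that $\hd_q(\xi_k,\xi'_k)\leq\kappa/2$, as is the case for $k=0$. Then $\hd_q(\xi_{k+1},\xi'_{k+1})\leq\kappa/2+O(1/\Lambda)\leq\kappa$. Lemma~\ref{lemlift} improves this bound to $O(1/\Lambda)$, which is at most $\kappa/2$. We conclude by induction.
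\end{proof}

\section{End of proof of Theorem~\ref{mainthm}}\label{secproof}

\subsection{Local holomorphic models}

We keep the notations of Section~\ref{secholo}.

\begin{lem}\label{lemlocal}
For each $\alpha\in\Omega$, there is a holomorphic map $f_\alpha\colon D(\alpha,s)\to\D$ such that $\norm{df_\alpha}_P\asymp1$, and $d_P(f_\alpha,\Psi)=O(\delta)$ on $D(\alpha,s)\cap\Omega$. Moreover, there is a constant $C_1$ such that $d_P(0,\Psi)\leq C_1S$ on~$\Omega$.
\end{lem}

\begin{proof}
Let $(t,w)$ be the coordinates of the box at $\phi_q(\Psi(\alpha))$, and let $\sigma=\sigma_{\Psi(\alpha)}$. By~\eqref{Pa} and~\eqref{eqLip}, $\phi(D(\alpha,s))$ stays at distance $O(1/\Lambda)$ from the center of this box, hence in a single plaque. Define
\[f_\alpha=\sigma\circ t\circ\phi.\]
In the box, $\phi$ and $\phi_q\circ f_\alpha$ have the same first coordinate, and constant second coordinates. So their derivatives have comparable $\hg$-norms. As $\ell\geq1$ is $1$-Lipschitz, it varies by a bounded factor in the box, and Lemma~\ref{lemeta} shows that the Poincar\'e norms are comparable too. Since $\phi$ and $\phi_q$ are local isometries, this means that $\norm{df_\alpha}_P\asymp1$.

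Let $\zeta\in D(\alpha,s)\cap\Omega$. By~\eqref{Pb} and Lemma~\ref{lemlift}, $\Psi(\zeta)=\sigma(t')$ with $t'=t(\phi_q(\Psi(\zeta)))$. By~\eqref{Pa}, $t'=t(\phi(\zeta))+O(\delta)$, and both numbers are close to~$0$. The Schwarz--Pick lemma for $\sigma$ gives $d_P(f_\alpha(\zeta),\Psi(\zeta))=O(\delta)$.

In particular, $d_P(\Psi(\alpha),\Psi(\zeta))\lesssim d_P(\alpha,\zeta)+\delta$ whenever $\alpha,\zeta\in\Omega$ are on the same radius and $|\alpha-\zeta|<s$. For any $\zeta\in\Omega$, the radii $[\zeta_*,0]$ and $[0,\zeta]$ have Poincar\'e length at most $S+1$. Cutting them into $O(1/s)$ such pieces and using~\eqref{Pc}, we get $d_P(0,\Psi(\zeta))\lesssim S+\delta/s\lesssim S$.
\end{proof}

We now fix $K=\max(C_0+3,C_1+1)$. Thus, on~$\Omega$,
\begin{equation}\label{eqrange}
d_P(0,\Psi)\leq(K-1)S,\qquad1-|\Psi|\geq1/\Lambda.
\end{equation}

\subsection{Gluing the models}

It remains to replace the $f_\alpha$ by a single holomorphic map.

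\begin{proof}[End of proof of Proposition~\ref{propshadow}]
Let $(\alpha_j)$ be a maximal $s/2$-separated family in~$\Omega$, for the Euclidean distance. The disks $D(\alpha_j,s/2)$ cover $\Omega$, and the disks $D(\alpha_j,s)$ have bounded overlap. So there are smooth functions $\beta_j\geq0$, compactly supported in $D(\alpha_j,s)$, with $\sum\beta_j=1$ near $\Omega$ and $\sum|d\beta_j|=O(1/s)$. The function $G=\sum\beta_jf_{\alpha_j}$ is smooth. By Lemma~\ref{lemlocal}, at each point of~$\Omega$,
\[G-\Psi=\sum_j\beta_j(f_{\alpha_j}-\Psi)=O(\delta),\qquad
\frac{\partial G}{\partial\bar\zeta}=\sum_j\frac{\partial\beta_j}{\partial\bar\zeta}(f_{\alpha_j}-\Psi)=O(\delta/s).\]
Let $F$ be the Cauchy integral of $G$ on~$\partial\Omega$. It is holomorphic on $\D_{S+1}$, and by the Cauchy--Pompeiu formula,
\[F(\zeta)=G(\zeta)+\frac1\pi\int_\Omega\frac{\partial G}{\partial\bar\omega}(\omega)\,\frac{d\mathrm{Area}(\omega)}{\omega-\zeta}=\Psi(\zeta)+O(\Lambda^{-4}).\]
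By~\eqref{eqrange}, $F$ takes its values in~$\D$, with $d_P(F,\Psi)=O(\Lambda^{-3})$, and even in~$\D_{KS}$. By~\eqref{eqBrody} and~\eqref{Pa}, $d(\phi,\phi_q\circ F)=O(\Lambda^{-3})$, which is at most $e^{-S}$ for $S$ large.

Finally, let $\alpha\in\D_S$. We have $F-f_\alpha=O(\Lambda^{-4})$ on $D(\alpha,s)$, so $F'(\alpha)=f_\alpha'(\alpha)+O(\Lambda^{-2})$ by the Cauchy estimates. Moreover, $1-|F(\alpha)|^2\asymp1-|f_\alpha(\alpha)|^2\gtrsim1/\Lambda$ by~\eqref{eqrange}. It follows that
\[\norm{dF(\alpha)}_P\gtrsim\norm{df_\alpha(\alpha)}_P-O(1/\Lambda)\gtrsim1.\]
This proves Proposition~\ref{propshadow}, and with it Theorem~\ref{mainthm}.
\end{proof}

\begin{rem}
That $M$ is a surface matters in Section~\ref{secholo}, where the normal bundle has rank one. In higher rank, different normal vectors may be longest at different points of~$\Omega$, and no single base point need work for all of them. So the argument does not settle the conjecture of~\cite{DNSII} in higher dimension.
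\end{rem}

\end{document}
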